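\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\TXZ}{T_X(-\log Z)}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

\title{The Noether-Lefschetz locus for Beilinson-Hodge cycles
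via boundary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The infinitesimal method of Carlson, Green, Griffiths and Harris
\cite{CGGH} bounds the codimension of a Noether-Lefschetz locus from below
by the rank of a derivative. For surfaces in $\PP^3$, Green \cite{G}
estimated this rank by a theorem on multiplication of polynomials.
Asakura and Saito \cite{AS} carried the method over to open complete
intersections, using a theory of Jacobian rings which they built for such
varieties. In this paper we give a short proof of their estimate. It uses no
Jacobian ring, and the only derivative in it is that of a divisor class on a
curve.

\medbreak
We work over $\CC$. Let $P^a$ be the space of forms of degree $a$ in
$z_0,\dots,z_n$, where $n\geq2$. Fix $r,s\geq0$ with $m:=n-r\geq1$, and
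positive integers $d_1,\dots,d_r$ and $e_1\leq\dots\leq e_s$. Write
$\bd=\sum d_i$. We consider forms $F_i\in P^{d_i}$ and $G_j\in P^{e_j}$
subject to the standing assumption of \cite[(1-1)]{AS} and
\cite[(2-2)]{AS1}:
\begin{description}
\item[(0-1)] The $r+s$ hypersurfaces $F_i=0$, $G_j=0$ are smooth, and their
sum is a simple normal crossing divisor on $\PP^n$.
\end{description}
Put
\[
X=\{F_1=\dots=F_r=0\},\quad Z_j=X\cap\{G_j=0\},\quad
Z=\sum_j Z_j,\quad U=X\setminus Z.
\]
A \emph{Beilinson-Hodge cycle} on $U$ is an element of
$H^m(U,\QQ(m))\cap F^mH^m(U,\CC)$, where $\QQ(m)=(2\pi\sqrt{-1})^m\QQ$.
Beilinson's Hodge conjecture predicts that all of them come from the higher
Chow group $CH^m(U,m)\otimes\QQ$. Some visibly do. A cycle is called
\emph{trivial} \cite[Definition 2.1]{AS} if it is a $\QQ$-linear combination
of the classes
\[
\dlog g_{j_1}\wedge\dots\wedge\dlog g_{j_m},
\qquad g_j=(G_j^{e_s}/G_s^{e_j})|_U\quad(1\leq j<s).
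\]

Let $S$ be a non-singular quasi-projective variety. Let $\cX\subset\PP^n_S$
be a smooth projective family with a relative simple normal crossing divisor
$\cZ=\sum\cZ_j$, whose fibers $(X_t,Z_t)$ are pairs as above. The
\emph{Noether-Lefschetz locus} is
\[
S_{NL}=\{t\in S\mid X_t\setminus Z_t
\text{ carries a non-trivial Beilinson-Hodge cycle}\}.
\]
The estimate involves a number which counts the deformations missed by the
family. To define it, put
\[
\cE=\bigoplus_i\cO_{\PP^n}(d_i)\oplus\bigoplus_j\cO_{\PP^n}(e_j),
\qquad M_k=H^0(\PP^n,\cE(k)).
\]
By transversality, $\theta\mapsto(\theta F_i,\theta G_j)$ gives an exact
sequence
\begin{equation}\label{normal}\tag{0-2}
0\to\TXZ\to T_{\PP^n}|_X\to
\cN:=\bigoplus_i\cO_X(d_i)\oplus\bigoplus_j\cO_{Z_j}(e_j)\to0.
\end{equation}
Restriction from $\cE(k)$ to $\cN(k)$, followed by the connecting map,
defines
\[
\psi_k:M_k\to H^1(X,\TXZ(k)).
\]
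These maps commute with multiplication by polynomials. Up to sign,
$\psi=\psi_0$ is the Kodaira-Spencer map for first order variations of the
equations $F_i,G_j$. It induces the map called $\psi_{(X,Z)}$ in \cite{AS}
and has the same image; see the construction in \cite[Lemma (3-5)]{AS1}.

\begin{definition}
For $t\in S$ with fiber $(X,Z)$, let $\kappa:T_tS\to H^1(X,\TXZ)$ be the
Kodaira-Spencer map of the family. We set
\[
c_t=\dim\bigl(\Image\psi/(\Image\psi\cap\Image\kappa)\bigr).
\]
\end{definition}

\begin{theorem}\label{main}
Let $E$ be an irreducible component of $S_{NL}$, or any irreducible locally
closed analytic subset of $S$ contained in $S_{NL}$. Then $s\geq m$, and for
every $t\in E$
\[
\codim_S(E)\geq \bd+(e_2+\dots+e_m)-n-c_t.
\]
In particular, with $\delta_{min}=\min_{i,j}\{d_i,e_j\}$,
\begin{equation}\label{ASbound}\tag{0-3}
\codim_S(E)\geq\delta_{min}(n-r-1)+\bd-c_t-n.
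\end{equation}
\end{theorem}

The sum $e_2+\dots+e_m$ is empty if $m=1$. Inequality \eqref{ASbound} is the
main theorem of Asakura and Saito \cite[Theorem 0.4]{AS}, with one necessary
correction. They state it with a constant $c_S(\cX,\cZ)$ in place of $c_t$.
In their earlier paper \cite[Definition (2-2)]{AS2} this constant is
$\max_{t\in S}c_t$, and \eqref{ASbound} implies the estimate with that
constant. In \cite[Definition 3.2]{AS} it is printed as $\min_{t\in S}c_t$,
and with that reading the estimate is false (Example \ref{blowup}). The proof
in \cite[\S3]{AS} uses $c_t$ at a point of $E$ and gives exactly
\eqref{ASbound}.

\medbreak
That proof rests on four results of \cite{AS1}: the description of
logarithmic cohomology by a Jacobian ring, a duality theorem for the ring,
the determination of the kernel of the duality, and a case of the symmetrizer
lemma. The same theory underlies the recent study of Hodge loci of open
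hypersurfaces in \cite{Ag}. It controls all logarithmic $m$-forms, which is
more than Theorem \ref{main} requires. A form with \emph{rational} periods is
determined by its residues at the points where $m$ components of $Z$ meet.
We deduce that a non-trivial cycle produces an unexpected principal divisor
on one of the curves $C$ where $m-1$ components meet. If
$\Omega^1_C\cong\cO_C(k)$, we show that keeping this divisor principal imposes
at least $k+1$ conditions on the equations. The bound is then the adjunction
formula for $C$.

This reduction to curves is the point of the paper, and the tools are known.
The weight argument in \S2 is a standard consequence of \cite{De}. Residues
at points were used in \cite[Lemma (2-1)]{AS2} to prove that the standard
trivial classes are independent. Residues along divisors are used to study
Beilinson's conjecture for $H^2$ in \cite{Ch}, and a different reduction to
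$H^1$, for semiabelian varieties and products of curves, is in \cite{AK}.
The way a rank is bounded through a base point free linear system is
Green's \cite{G}.

\medbreak
In \S1 we prove the lemma on polynomials that we need. In \S2 we pass from
Beilinson-Hodge cycles to units on boundary curves. In \S3 we differentiate
the divisor of such a unit and prove Theorem \ref{main}. In \S4 two examples
show why the theorem is formulated as it is.

\section{Multiplication of linear systems}

For a line bundle the following lemma is a case of \cite[Theorem 2]{G}.
Extensions of Green's result to complete intersections appear in \cite{K} and
\cite[Theorem (III)]{AS1}. We give a direct proof, by the Koszul complex
that underlies the Buchsbaum-Rim complex (for the latter see
\cite[A2.6]{Ei}).

\begin{lemma}\label{mult}
Let $V\subset M_0$ be a subspace of codimension $c$ which generates $\cE$ at
every point of $\PP^n$. Then $P^k\cdot V=M_k$ for all $k\geq c$.
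\end{lemma}

\begin{proof}
Put $Q=M_0/V$. Multiplication induces a surjection
$P^k\otimes Q\to M_k/P^kV$, so we may assume $c\geq1$. The kernel of this
surjection contains $P^{k-1}R$, where $R\subset P^1\otimes Q$ is spanned by
the elements
\[
l\otimes[l'h]-l'\otimes[lh]\qquad(l,l'\in P^1,\ h\in M_{-1}).
\]
It is therefore enough to prove $P^{k-1}R=P^k\otimes Q$.

Regard $R$ as a space of sections of $\cO(1,1)$ on $\PP^n\times\PP^{c-1}$,
where $\PP^{c-1}$ parametrizes the non-zero linear forms $\phi$ on $Q$ up to
scalars. Suppose that $(x,\phi)$ is a base point. Taking $l(x)\neq0$, we find
$\phi([l'h])=0$ whenever $l'(x)=0$. Such products $l'h$ span the sections of
$\cE$ vanishing at $x$. Together with $V$ they span $M_0$, because $V$
generates $\cE$ at $x$. Thus $\phi=0$, which is absurd.

So $R$ has no base point, and its Koszul complex
\[
\cdots\to K_1\to K_0\to\cO(k,1)\to0,\qquad
K_i=\textstyle\bigwedge^{i+1}R\otimes\cO(k-i-1,-i),
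\]
is exact. We want $H^0(K_0)=R\otimes P^{k-1}\to P^k\otimes Q$ to be onto,
and this holds if $H^i(K_i)=0$ for all $i\geq1$. For such $i$, the sheaf
$\cO_{\PP^{c-1}}(-i)$ has cohomology only if $i\geq c$, and then only in
degree $c-1$. By the K\"unneth formula it remains to see that
\[
H^b(\PP^n,\cO(k-c-b))=0\qquad\text{for } b=i-c+1\geq1.
\]
This is clear for $b\neq n$, and for $b=n$ it follows from $k\geq c$.
\end{proof}

\section{Trivial cycles and units on boundary curves}

Let $(X,Z)$ be as in \S0. For a set $I\subset\{1,\dots,s\}$ of $m-1$ indices
we write
\begin{equation}\label{curve}\tag{2-1}
C=X\cap\bigcap_{i\in I}Z_i,\qquad D_j=C\cap Z_j\quad(j\notin I),\qquad
D=\sum_{j\notin I}D_j.
\end{equation}
Then $C$ is a smooth connected complete intersection curve, equal to $X$ if
$m=1$. The $D_j$ are disjoint, and $D_j$ consists of $e_j\deg C$ reduced
points.

\begin{proposition}\label{reduction}
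Suppose that $U$ carries a non-trivial Beilinson-Hodge cycle. Then there is a
set $J\subset\{1,\dots,s\}$ of $m$ indices with the following property. For
each $j\in J$, taking $I=J\setminus\{j\}$ in \eqref{curve}, there is a unit
$u$ on $C\setminus D$ such that $p\mapsto\ord_p(u)$ is not constant on $D_j$.
\end{proposition}

We use the following facts from \cite[\S\S3.1--3.2]{De}. The group $H^m(U)$
has a mixed Hodge structure with $F^mH^m(U,\CC)=H^0(X,\Omega^m_X(\log Z))$.
If a form in this space is locally a sum of forms with poles on at most $m-1$
components of $Z$, then its class lies in $W_{2m-1}$.

Let $\omega\in H^0(X,\Omega^m_X(\log Z))$, and let $x_j$ denote a local
equation of $Z_j$. For distinct $j_1,\dots,j_m$ and
$p\in Z_{j_1}\cap\dots\cap Z_{j_m}$, write
$\omega=h\dlog x_{j_1}\wedge\dots\wedge\dlog x_{j_m}$ near $p$. The
\emph{residue} of $\omega$ at $p$ is $a_{j_1\dots j_m}(p)=h(p)$. It is
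alternating in the indices.

\begin{lemma}\label{weight}
A Beilinson-Hodge cycle whose residues at all such points vanish is zero.
\end{lemma}

\begin{proof}
The cycle lies in $W_{2m-1}$. It equals its complex conjugate up to sign, so
it lies in $F^m\cap\overline{F^m}$. But $F^m\cap\overline{F^m}=0$ in a pure
Hodge structure of weight less than $2m$. Apply this to
$\mathrm{Gr}^W_{2m-1},\mathrm{Gr}^W_{2m-2},\dots$ in turn.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $\omega$ be a non-trivial cycle. By Lemma \ref{weight} we have $s\geq m$.
For an ordered set $I$ of $m-1$ indices, let
$\omega_I\in H^0(C,\Omega^1_C(D))$ be the iterated Poincar\'e residue of
$\omega$ along the $Z_i$, $i\in I$, so that $\Res_p\omega_I=a_{Ij}(p)$ for
$p\in D_j$. If $\gamma$ is a loop in $C\setminus D$, the integral of $\omega$
over the iterated tube around $\gamma$ is
$\pm(2\pi\sqrt{-1})^{m-1}\int_\gamma\omega_I$. Hence the periods of $\omega_I$
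lie in $2\pi\sqrt{-1}\,\QQ$, and those of $N\omega_I$ lie in
$2\pi\sqrt{-1}\,\ZZ$ for some integer $N>0$. Therefore
$u=\exp(N\int\omega_I)$ is a rational function on $C$, invertible outside
$D$, with
\[
\ord_p(u)=N\,a_{Ij}(p)\qquad(p\in D_j).
\]
In particular the residues of $\omega$ are rational. It remains to show that,
for some $J$, the function $a_J$ is not constant on $\bigcap_{j\in J}Z_j$.

Suppose that all the $a_J$ are constant. With the standard basis
$\epsilon_1,\dots,\epsilon_s$ of $\QQ^s$ put
\[
a=\sum_{j_1<\dots<j_m}a_{j_1\dots j_m}\,
\epsilon_{j_1}\wedge\dots\wedge\epsilon_{j_m}\in\textstyle\bigwedge^m\QQ^s.
\]
The residue theorem for $\omega_I$ gives $\sum_{j\notin I}e_ja_{Ij}=0$ for
every $I$. This says that $a$ is killed by contraction with the linear form
$e:\epsilon_j\mapsto e_j$, that is, $a\in\bigwedge^m\Ker(e)$. Now $\Ker(e)$
has the basis $e_s\epsilon_j-e_j\epsilon_s$ ($j<s$), and the substitution
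$\epsilon_j\mapsto\dlog G_j$ takes these vectors to the forms $\dlog g_j$.
It therefore takes $a$ to a trivial cycle, whose residues are the numbers
$a_J$. By Lemma \ref{weight} this cycle is $\omega$, a contradiction.
\end{proof}

\section{Infinitesimal variation of the divisor of a unit}

In this section we prove Theorem \ref{main}. Fix $t\in S$ and let $(X,Z)$ be
the fiber over $t$. Fix a curve $C$ as in \eqref{curve}, an index
$j\notin I$, and a unit $u$ on $C\setminus D$ whose orders $a_p=\ord_p(u)$
are not constant on $D_j$. By adjunction
\[
\Omega^1_C\cong\cO_C(k),\qquad k=\bd+\sum_{i\in I}e_i-n-1.
\]
A section of $\TXZ$ restricts to a vector field on $C$ which vanishes on $D$.
So we have an $\cO_X$-linear map
\[
\lambda:\TXZ\to\cO_C,\qquad\theta\mapsto\theta(u)/u.
\]
We also write $\lambda$ for the induced maps on cohomology, with any twist.
The estimate we need is the following.

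\begin{proposition}\label{rank}
The map $\lambda\psi:M_0\to H^1(C,\cO_C)$ has rank at least $k+1$.
\end{proposition}

\begin{proof}
We may assume $k\geq0$. Put $V=\Ker(\lambda\psi)$. By Lemma \ref{generate}
below, $V$ generates $\cE$. We have $P^kV\subset\Ker(\lambda\psi_k)$, so
$P^kV\neq M_k$ by Lemma \ref{nonzero} below. Lemma \ref{mult} now gives
$\codim V>k$.
\end{proof}

\begin{lemma}\label{generate}
$\Ker(\psi)$ generates $\cE$ at every point $x\in\PP^n$.
\end{lemma}

\begin{proof}
The kernel contains each equation $F_i$ or $G_{j'}$, placed in its own
summand, since these sections vanish in $\cN$. They generate at $x$ the
summands whose equation is non-zero at $x$. The kernel also contains the
tuples $(\theta F_i,\theta G_{j'})_{i,j'}$ for the global vector fields
$\theta=z_\mu\,\partial/\partial z_\nu$. Their values at $x$ project onto the
sum of the remaining summands, because by (0-1) the equations vanishing at
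$x$ have independent differentials there.
\end{proof}

\begin{lemma}\label{nonzero}
The map $\lambda\psi_k:M_k\to H^1(C,\Omega^1_C)\cong\CC$ is not zero.
\end{lemma}

\begin{proof}
We compute it on the summand $P^{e_j+k}$ of $M_k$ that belongs to $G_j$.
The part of \eqref{normal} lying over $\cO_{Z_j}(e_j)\subset\cN$ is the top
row of the following commutative diagram, whose rows are short exact
sequences:
\[
\begin{CD}
\TXZ @>>> T_X(-\log(Z-Z_j)) @>>> \cO_{Z_j}(e_j)\\
@VV{\lambda}V @VV{\theta\mapsto\theta(u)/u}V @VVV\\
\cO_C @>>> \cO_C(D_j) @>>> \cO_C(D_j)/\cO_C.
\end{CD}
\]
At $p\in D_j$ the function $\theta(u)/u$ has the same polar part as
$a_p\,\theta(G_j)/G_j$. So the right arrow sends $g$ to the polar parts of
$a_p\,g/G_j$, $p\in D_j$.

Twist the diagram by $\cO(k)$. The connecting map of the bottom row becomes
the sum of residues. For $g\in P^{e_j+k}$, the quotient $\eta=(g/G_j)|_C$ is
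a section of $\Omega^1_C(D_j)$, and we obtain
\[
\lambda\psi_k(g)=\sum_{p\in D_j}a_p\Res_p\eta.
\]
Every section $\eta$ of $\Omega^1_C(D_j)$ occurs, because
$P^{e_j+k}\to H^0(C,\cO_C(e_j+k))$ is onto for the complete intersection $C$.
Choose $p,q\in D_j$ with $a_p\neq a_q$, and let $\eta$ be a differential of
the third kind with poles only at $p,q$ and residues $1,-1$. The sum is then
$a_p-a_q\neq0$.
\end{proof}

Next we recall why $\lambda\kappa$ is a derivative. Let $\Delta\subset S$ be
a small ball around $t$. The curve $C$ moves in a smooth family
$(C_y)_{y\in\Delta}$, and each $p\in D$ extends to a holomorphic section
$p(y)$ of the boundary. Any integers $b=(b_p)_{p\in D}$ with sum zero define a
holomorphic section of the family of Jacobians,
\[
\nu_{I,b}(y)=\Bigl[\sum_{p\in D}b_p\,p(y)\Bigr]\in\Pic^0(C_y).
\]
For $b=a=(a_p)$ this section vanishes at $t$, so it has a derivative
$T_tS\to H^1(C,\cO_C)$.

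\begin{lemma}\label{derivative}
Up to sign, the derivative of $\nu_{I,a}$ at $t$ is $\lambda\kappa$.
\end{lemma}

\begin{proof}
Cover $X$ by open subsets of $\cX$, indexed by $\alpha$, on each of which
$(\cX,\cZ)$ is a product over a neighborhood of $t$. Using these product
structures, lift $v\in T_tS$ to vector fields $v_\alpha$ along $X$, and
extend $u$ to meromorphic functions $u_\alpha$ on the family of curves that
are constant in the direction of $S$. Then $v_\alpha(u_\alpha)=0$, and
$\kappa(v)$ is the class of the cocycle $v_\beta-v_\alpha$.

The $u_\alpha$ are local equations of the divisor $\sum a_p\,p(y)$. So near
$t$ the section $\nu_{I,a}$ is the exponential of the class of the cocycle
$\log(u_\alpha/u_\beta)$, where we take the branch vanishing on $C$. The
derivative of this cocycle along $v$ can be computed with any lift of $v$,
and it is
\[
v_\beta\log(u_\alpha/u_\beta)=(v_\beta-v_\alpha)\log u_\alpha
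=\lambda(v_\beta-v_\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\in E$. Proposition \ref{reduction} gives $s\geq m$. Take $\Delta$ so
small that $E\cap\Delta$ is closed in $\Delta$, and let $E'$ be an
irreducible component of $E\cap\Delta$ through $t$. By Proposition
\ref{reduction}, each point of $E'$ is a zero of some $\nu_{I,a}$ with
\[
|J|=m,\qquad j=\min J,\qquad I=J\setminus\{j\},\qquad
a\text{ not constant on }D_j.
\]
There are countably many such sections, and their zero sets are closed
analytic subsets of $\Delta$. By Baire's theorem one of them vanishes on all
of $E'$. In particular $\sum a_p\,p$ is the divisor of a function $u$ on the
curve $C$ over $t$, and the results above apply to $u$.

The codimension at $t$ of the zero set of a holomorphic section is at least
the rank of its derivative at $t$. Hence Lemma \ref{derivative}, the
definition of $c_t$ and Proposition \ref{rank} give in turn
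\[
\codim_S(E)\geq\rank(\lambda\kappa)\geq\rank(\lambda\psi)-c_t
\geq\bd+\sum_{i\in I}e_i-n-c_t.
\]
Finally $1\notin I$, so
$\sum_{i\in I}e_i\geq e_2+\dots+e_m\geq(m-1)\delta_{min}$.
\end{proof}

\section{Two examples with plane curves}

These examples are not used in the proof. In both we have $m=s=1$, so the
only trivial cycle is $0$, and any non-constant unit $u$ on $U$ gives a
non-trivial cycle $\dlog u$. Let $d\geq4$.

\begin{example}\label{blowup}
In \eqref{ASbound} one cannot replace $c_t$ by its minimum over all of $S$.
Let $B$ be the space of pairs consisting of a smooth plane curve of degree
$d$ and a transversal line. Let $b\in B$ be the pair given by
$F_1=z_0^d-z_1^d+z_2^d$ and $G_1=z_2$. The function $(z_0-z_1)/z_2$ is a
non-constant unit on the corresponding open curve. Let $S$ be the blow-up of
$B$ at $b$, with the pulled back family. The exceptional divisor lies in
$S_{NL}$ and has codimension $1$. Outside it $c_t=0$, so the estimate with
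$\min_{t\in S}c_t$ would require codimension at least $d-2\geq2$.
\end{example}

\begin{example}
In Theorem \ref{main} the assumption (0-1) cannot be weakened to
transversality along $X$. Take $n=3$, $(d_1,d_2)=(1,d)$ and $e_1=2$. Let $S$
parametrize all $(F_1,F_2,G_1)$ for which $X$ is a smooth curve and $G_1=0$
is a smooth quadric transversal to $X$. Then $c_t=0$ everywhere, and the
right side of \eqref{ASbound} is again $d-2$. But the plane $F_1=0$ is tangent
to the quadric along a divisor in $S$. There $G_1$ restricts on the plane to
a product $l_1l_2$ of independent linear forms, and $l_1/l_2$ is a
non-constant unit on $U$.
\end{example}

\end{document}
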